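# An exact criterion for persistent hubs in preferential attachment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A persistent hub is a vertex that has maximal degree from some time on. It was conjectured that a preferential attachment tree with attachment function $f$ has one exactly when $\sum f(n)^{-2}<\infty$, and this was recently disproved. We give a necessary and sufficient condition, valid for every positive $f$. It also covers vertex death and any fixed number of edges per new vertex. For nondecreasing $f$ it reduces, apart from a boundary case, to comparing an explicit number with $1$. The inverse-square rule is correct whenever $f(n)=O(n\sqrt{\log n})$, and whenever $f(n)\ge n^{1/2+\varepsilon}$. Both ranges are sharp, even for nondecreasing $f$. We also determine exactly when the limit tree has a single vertex of infinite degree, and exactly when every rank of the degree ordering stabilises.

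## 1. Introduction

### 1.1 The model

Fix $b:\mathbb N_0\to(0,\infty)$, $d:\mathbb N_0\to[0,\infty)$ and an integer $\ell\ge1$, and put $f=b+d$. The *degree* of a vertex is the number of edges it has received. Start with a finite nonempty set of living vertices of arbitrary degrees.

At each step, choose a living vertex with probability proportional to $f$ of its degree. If its degree is $k$, it is killed with probability $d(k)/f(k)$. Otherwise it receives an edge from a newcomer. Once the newcomer has sent $\ell$ edges, it *enters* as a living vertex of degree $0$, and the next newcomer takes its place. The process *survives* if there is always a living vertex.

For $d\equiv0$ this is the general preferential attachment tree ($\ell=1$) or graph ($\ell>1$). For $\ell=1$ it is Deijfen's model with vertex death [3]. A *persistent hub* is a vertex which, at all but finitely many steps, is alive and has maximal degree among the living vertices.

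### 1.2 Previous results

Dereich and Mörters [4] introduced persistent hubs and, in a related model, found the criterion
$$\sum_n f(n)^{-2}<\infty. \tag{1}$$
For the present model with $d\equiv0$, the following was known.

* Galashin [5] proved persistence for convex unbounded $f$.
* Banerjee and Bhamidi [2] proved that (1) is sufficient for trees under a Malthusian hypothesis, and for $\ell>1$ when $f$ is nondecreasing and $O(n)$.
* Iyer [8] proved that (1) is always necessary for trees. He proved it sufficient when $f(n)/(n+1)$ is nondecreasing up to a constant factor, and when
$$\sum_n\prod_{i<n}\frac{b(i)}{f(i)+\lambda}<\infty\quad\text{for some }\lambda>0. \tag{2}$$
He conjectured a zero–one law, with (1) as the criterion.
* Iyer [9] then showed that (1) is not sufficient. His example is a strongly oscillating $f$, adapted from Galganov and Ilienko [6].

Lodewijks [11] extended sufficiency under (2) to trees with vertex death and $\sum d(i)/f(i)<\infty$, and to the $r$ largest degrees. He remarked that (2) should not be necessary, and listed graphs other than trees as an open direction.

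Sufficient conditions for a unique vertex of infinite degree are given in [13, 10, 12]. To my knowledge, no exact criterion was known for either property.

### 1.3 Results

Let $E_0,E_1,\dots$ be independent exponential variables, where $E_i$ has rate $f(i)$. Put
$$m_j=\sum_{i<j}\frac1{f(i)},\qquad \sigma_j^2=\sum_{i\ge j}\frac1{f(i)^2},\qquad p=\prod_{i\ge0}\frac{b(i)}{f(i)} .$$
Thus (1) says that $\sigma_0<\infty$. Also, $p>0$ if and only if $\sum d(i)/f(i)<\infty$. When $\sigma_0<\infty$, define
$$M_j=\sum_{i\ge j}\Big(E_i-\frac1{f(i)}\Big),\qquad Z_j=M_j-m_j,\qquad F(y)=\mathbb P(Z_0\le y).$$
Our condition is
$$\sigma_0<\infty\qquad\text{and}\qquad\sum_{j\ge1}F(Z_j)<\infty\ \text{ almost surely.} \tag{H}$$

Convergence of this series is a tail event of $(E_i)$, so it has probability $0$ or $1$. Condition (H) depends only on $f$. In the continuous-time picture of Section 3, it says that only finitely many children of a vertex ultimately overtake it.

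**Theorem 1.** *Let $b$, $d$, $\ell$ and the initial state be arbitrary.*

*(a) If $p>0$ and (H) holds, then almost surely on survival there is a persistent hub. Its degree tends to infinity and eventually exceeds every other degree strictly.*

*(b) In all other cases, almost surely there is no persistent hub.*

The next theorem makes (H) computable. For $\sigma_0<\infty$ let
$$\Lambda_n=\max_{\lambda\ge0}\Big\{\sum_{i<n}\log\Big(1+\frac\lambda{f(i)}\Big)-\frac{\lambda^2\sigma_n^2}2\Big\},\qquad \kappa=\liminf_{n\to\infty}\frac{\Lambda_n}{\log n}.$$

**Theorem 2.** *Assume (1).*

*(a) If $\kappa>1$, then (H) holds.*

*(b) If $\kappa<1$ and $f$ is nondecreasing, then (H) fails.*

In the remaining cases one has to use (H) itself.

**Corollary 3.** *Assume (1). With no regularity assumption on $f$, (H) holds if either*

*(i) $f(n)=O(n\sqrt{\log n})$, or*

*(ii) $\sigma_n=O(n^{-\varepsilon})$ for some $\varepsilon>0$, for example if $f(n)\ge n^{1/2+\varepsilon}$ for large $n$.*

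*Both ranges are sharp. Let $g,h$ be positive and nondecreasing, with $h(n)/(n\sqrt{\log n})\to\infty$ and $g(n)=n^{1/2+o(1)}$. Then there is a nondecreasing $f\le h$ that satisfies (1) but not (H). There is also such an $f\ge g$.*

So the inverse-square conjecture fails even for monotone, barely superlinear attachment.

**Corollary 4.** *Let $d\equiv0$ and $\ell=1$, and consider the infinite limit tree.*

*(a) If $\sum1/f(n)<\infty$ and (H) holds, then almost surely exactly one vertex has infinite degree. Otherwise this event has probability $0$.*

*(b) If $\sum1/f(n)<\infty$ and (H) fails, then almost surely all degrees are finite. Such $f$ exist.*

*(c) Let $f$ be monotone or regularly varying. Then almost surely exactly one degree is infinite if $\sum1/f(n)<\infty$, and all degrees are infinite otherwise. In particular, the associated branching process explodes if and only if $\sum1/f(n)<\infty$.*

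Galganov and Ilienko [6] asked whether explosion with $\sum 1/f(n)=\infty$ is possible for monotone or regularly varying rates. Part (c) shows that it is not.

Say that *the top $r$ ranks freeze* if there are vertices $w_1,\dots,w_r$, with degrees tending to infinity, such that at all late steps
$$\deg w_1>\dots>\deg w_r>\deg v\quad\text{for every other vertex }v.$$
Under (H), the set
$$J=\Big\{x\ge0:\ \sum_jF(Z_j+x)<\infty\text{ a.s.}\Big\}$$
is an interval containing $0$.

**Theorem 5.** *Assume $p>0$ and (H). The following holds almost surely on survival.*

*(a) If $J$ has no largest element, the top $r$ ranks freeze for every $r$.*

*(b) If $J$ has a largest element, they freeze for only finitely many $r$. If $J=\{0\}$, they freeze only for $r=1$.*

We have $J=[0,\infty)$ under the hypotheses of [11], and also in case (i) of Corollary 3. On the other hand, $J=\{0\}$ can occur even when all degrees tend to infinity. Both facts are proved in Section 8.

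**Method.** We use the Athreya–Karlin embedding [1]. The idea of counting descendants that overtake their ancestors comes from [13, 10, 8]. The new step uses log-concavity to show that the whole progeny of a vertex is at most a constant times more likely to produce a very fast vertex than the vertex is to be that fast itself (Lemma 9). It follows that, from any state, some vertex already present wins with probability bounded below. No control of the population size is needed, so explosion causes no difficulty.

We use the following classical facts.

* Convolutions of log-concave densities are log-concave, and so are their distribution functions (Prékopa [14]).
* Bounded nonincreasing functions of countably many independent variables are nonnegatively correlated (Harris [7]).
* Lévy's zero–one law: $\mathbb P(A\mid\mathcal F_n)\to\mathbf 1_A$ almost surely for $A\in\mathcal F_\infty$.
* The conditional Borel–Cantelli lemma: adapted events $A_n$ occur infinitely often almost surely on $\{\sum\mathbb P(A_{n+1}\mid\mathcal F_n)=\infty\}$.

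## 2. A single vertex

Assume $\sigma_0<\infty$ in this section. Put
$$S_{k,j}=\sum_{k\le i<j}E_i,\qquad S_j=S_{0,j},\qquad F_j(y)=\mathbb P(Z_j\le y),\qquad y_-=-\lim_j m_j\in[-\infty,0).$$
For $k\le j$ we have $Z_k=S_{k,j}+Z_j$, with independent summands. Hence
$$F_k(y)=\mathbb E\,F_j(y-S_{k,j}). \tag{3}$$
Almost surely $M_j\to0$, and $Z_j$ decreases strictly to $y_-$. Throughout the paper, $c=1/144$.

**Lemma 6.**

*(a) We have $\mathbb EM_j^4\le9\sigma_j^4$, and $\mathbb Ee^{-\lambda M_j}\le e^{\lambda^2\sigma_j^2/2}$ for $\lambda\ge0$. Both $\mathbb P(M_j\ge\sigma_j/12)$ and $\mathbb P(M_j\le-\sigma_j/12)$ are at least $c$.*

*(b) $F_j$ is continuous and log-concave, and $F_j(y)>0$ if and only if $y>y_-$.*

*(c) For $j\ge1$, the ratio $\rho_j=F/F_j$ is nondecreasing on $(y_-,\infty)$, is at most $1$, and tends to $0$ as $y\downarrow y_-$.*

*(d) If (H) holds, then $\sum_jF(-m_j)<\infty$, and hence $jF(-m_j)\to0$.*

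*Proof.* (a) We have $\mathbb EM_j^4=3\sigma_j^4+6\sum_{i\ge j}f(i)^{-4}\le9\sigma_j^4$. With $u_i=\lambda/f(i)$,
$$\log\mathbb Ee^{-\lambda M_j}=\sum_{i\ge j}\big(u_i-\log(1+u_i)\big)\le\lambda^2\sigma_j^2/2 .$$
Hölder's inequality gives $\mathbb E|M_j|\ge\sigma_j^3/(\mathbb EM_j^4)^{1/2}\ge\sigma_j/3$. Since $M_j$ is centred, Cauchy–Schwarz gives
$$\sigma_j/6\le\mathbb EM_j^{\pm}\le\sigma_j/12+\sigma_j\,\mathbb P(M_j^\pm\ge\sigma_j/12)^{1/2},$$
which proves the last claim.

(b) $F_j$ is continuous because $Z_j$ has the independent summand $E_j$. It is therefore the pointwise limit of the distribution functions of the partial sums, which are log-concave.

We have $Z_j>y_-$ almost surely. Conversely, if $y>y_-$, choose $\varepsilon>0$ and $k>j$ with $\mathbb P(Z_k\le y-\varepsilon)>0$. Since $\mathbb P(S_{j,k}\le\varepsilon)>0$, we get $F_j(y)>0$.

(c) Fix $s>0$. By log-concavity, $F_j(y-s)/F_j(y)$ is nondecreasing in $y$. Its limit as $y\downarrow y_-$ is $0$. This is clear if $y_-$ is finite. If $y_-=-\infty$, a limit $q>0$ would give $F_j(-ns)\ge q^nF_j(0)$ for all $n$, contradicting the Gaussian lower-tail bound implied by (a). Now average over $s=S_j$ and use (3).

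(d) Choose $K$ such that $A=\{\sum_jF(Z_j)\le K\}$ has probability at least $1-c/2$. Then
$$K\ge\sum_j\mathbb E[F(Z_j);A]\ge\sum_jF(-m_j)\,\mathbb P(\{M_j\ge0\}\cap A)\ge\frac c2\sum_jF(-m_j).$$
The terms $F(-m_j)$ are nonincreasing, so $jF(-m_j)\to0$. ∎

We set $\rho_j=0$ on $(-\infty,y_-]$.

## 3. The embedding

We allow the first newcomer to have sent some of its edges already. Then every state of the chain with a living vertex can serve as an initial state.

Build a forest whose roots are the initial living vertices. Let $k_v$ be the initial degree of $v$ if $v$ is a root, and $k_v=0$ otherwise. Each vertex $v$ has children $vj$ for $j>k_v$.

Give each $v$ an independent *life*. It consists of a copy $(E^v_i)_{i\ge0}$ of the clocks $(E_i)$ and of independent death marks, where mark $i$ is present with probability $d(i)/f(i)$. Call $v$ *immortal* if it has no mark $i\ge k_v$. This has probability $p$ for non-roots. For roots it has probability at least $p$, and probability $0$ if $p=0$.

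Put $B_v=0$ for roots, and
$$\tau_v(k)=B_v+\sum_{k_v\le i<k}E_i^v\quad(k\ge k_v),\qquad B_{vj}=\tau_v(j).$$
These times are defined on the whole forest and ignore deaths.

The process runs on a subforest of *real* vertices. The roots are real. A living real vertex $v$ of degree $j-1$ is chosen at time $\tau_v(j)$. It dies if it has mark $j-1$, and otherwise it receives an edge. If this is the newcomer's $\ell$-th edge, the newcomer is identified with $vj$, which becomes real. By the memoryless property, the jump chain is the model of Section 1.1.

On survival, let $\zeta\le\infty$ be the limit of the jump times. *Explosion* means $\zeta<\infty$. Almost surely,
$$\zeta<\infty\ \Longrightarrow\ \text{the degrees are unbounded}. \tag{4}$$
Indeed, with bounded degrees the total jump rate after $n$ steps is $O(n)$, so the sum of the reciprocal rates diverges.

List the real vertices as $v_1,v_2,\dots$ in order of entrance, roots first. The existence, identity and entrance time of $v_{n+1}$ are determined by the lives of $v_1,\dots,v_n$. Given these lives, the life of $v_{n+1}$ therefore has its original law. On survival infinitely many vertices enter. So if $p>0$, almost surely infinitely many of them are immortal.

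When $\sigma_0<\infty$, define for every forest vertex
$$Y_v=\lim_{k\to\infty}\big(\tau_v(k)-m_k\big),\qquad \underline Y_v=\inf_{k\ge k_v}\big(\tau_v(k)-m_k\big)\le Y_v .$$
A vertex with smaller $Y$ reaches all large degrees earlier. Writing $Z_j^v$ for the copy of $Z_j$ built from the clocks of $v$, we have
$$Y_v=\tau_v(j)+Z^v_j\qquad(j\ge k_v). \tag{5}$$
The $Y_v$ are almost surely distinct. Indeed, if $v\ne u$ is not an ancestor of $u$, then $Y_v-B_v$ has a continuous law and is independent of $(B_v,Y_u)$.

## 4. Necessity

**Lemma 7.** *Suppose that $p>0$, $\sigma_0<\infty$, $x\ge0$ and $\sum_jF(Z_j+x)=\infty$ almost surely. Then almost surely, for every real vertex $w$ whose degree tends to infinity, infinitely many real immortal vertices $v$ satisfy $Y_v<Y_w+x$.*

*Proof.* Let $w=v_i$. Take $n\ge i$, with $n$ at least the number of roots. Given the lives of $v_1,\dots,v_n$, and provided $v_{n+1}$ exists, the probability that it is immortal with $Y_{v_{n+1}}<Y_w+x$ is
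$$p\,F(Y_w+x-B_{v_{n+1}}). \tag{6}$$

Suppose the degree of $w$ tends to infinity. For $j=k_w+\ell,\,k_w+2\ell,\dots$, at least $\ell$ edges are added during $(\tau_w(j-\ell),\tau_w(j)]$. So some vertex enters during each of these disjoint intervals. By (5), its term (6) is at least $pF(Z_j^w+x)$.

The sequence $F(Z^w_j+x)$ is nonincreasing with infinite sum, so its sum over an arithmetic progression is also infinite. The conditional Borel–Cantelli lemma finishes the proof. ∎

**Proof of Theorem 1(b).** Let $w$ be a persistent hub. Its degree tends to infinity. If $\zeta=\infty$, this holds because $w$ is never killed. If $\zeta<\infty$, it follows from (4), since a vertex is alive when it receives an edge. In particular $w$ is immortal, which has probability $0$ if $p=0$.

Now let $p>0$. Every real immortal $v$ must satisfy
$$\tau_v(k)\ge\tau_w(k)\quad\text{for all large }k, \tag{7}$$
since otherwise $v$ has larger degree than $w$ at infinitely many steps.

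If $\sigma_0<\infty$ and (H) fails, then (7) contradicts Lemma 7 with $x=0$.

If $\sigma_0=\infty$, we use the oscillation of symmetric sums, as in [8]. Fix distinct forest vertices $v,w$, and let $X_k=\sum_{i<k}(E_i^v-E_i^w)$. The characteristic function of $X_k$ is $\prod_{i<k}(1+t^2/f(i)^2)^{-1}$, which tends to $0$ for $t\ne0$. Hence $\mathbb P(|X_k|\le A)\to0$ for every $A>0$, and by symmetry $\mathbb P(X_k<-A)\to1/2$.

Kolmogorov's zero–one law now gives $\liminf X_k=-\infty$ almost surely. For large $k$, $\tau_v(k)-\tau_w(k)-X_k$ does not depend on $k$. So (7) fails for every pair $v\ne w$, whereas there are infinitely many real immortal vertices. ∎

## 5. Sufficiency

Assume $\sigma_0<\infty$ throughout this section. For a root $w$ of initial degree $k$,
$$\mathbb P(\underline Y_w<y)\le F_k(y)/c. \tag{8}$$
To see this, stop at the first $j\ge k$ with $\tau_w(j)-m_j<y$. With conditional probability at least $c$ we have $Z^w_j\le -m_j$, and then $Y_w<y$ by (5).

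Call $(\theta_j)_{j\ge1}$ a *barrier* if $-m_j\le\theta_j\le\infty$ and $\sum_jF(\theta_j)<\infty$, where $F(\infty)=1$. Given a barrier, put
$$\delta(y)=\sum_{j\ge1}\rho_j(y\wedge\theta_j).$$
Since $F_j(\theta_j)\ge\mathbb P(M_j\le0)\ge c$, Lemma 6(c) bounds the $j$-th term by $F(\theta_j)/c$. So $\delta$ is bounded and nondecreasing. By dominated convergence, $\delta(y)\to0$ as $y\downarrow y_-$.

For $z\le y\wedge\theta_j$ we have $F(z)\le\rho_j(y\wedge\theta_j)F_j(z)$. Taking $z=y-S_{k,j}$ and using (3) gives the key inequality, valid for all $k\ge0$ and all $y$:
$$\sum_{j>k}\mathbb E\big[F(y-S_{k,j});\ y-S_{k,j}\le\theta_j\big]\le\delta(y)F_k(y). \tag{9}$$

Fix a barrier and a level $y$. A descendant $v$ of $u$ is an *admissible descendant* if every step $z\to zj$ on the path from $u$ to $v$ satisfies $y-B_{zj}\le\theta_j$. We count $u$ as an admissible descendant of itself.

**Lemma 8.** *For each barrier there is $y_1>y_-$ with the following property. For $y\le y_1$, the expected number of admissible descendants $v$ of a root of degree $0$ that satisfy $\underline Y_v<y$ is at most $2F(y)/c$.*

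*Proof.* Choose $y_1>y_-$ with $\delta(y_1)\le1/2$. Let $a_n(y)$ be the expected number of such $v$ in generation $n$. By (8), $a_0\le F/c$. By the branching property,
$$a_{n+1}(y)=\sum_{j\ge1}\mathbb E\big[a_n(y-S_j);\ y-S_j\le\theta_j\big].$$
Induction and (9) give $a_n(y)\le2^{-n}F(y)/c$ for $y\le y_1$. Sum over $n$. ∎

Let $G_k(y)$ be the probability that the tree of a root of initial degree $k$ contains a vertex $v$ with $\underline Y_v<y$.

**Lemma 9.** *Under (H) there is $C\ge1$ such that $G_k(y)\le CF_k(y)$ for all $k$ and $y$.*

*Proof.* By Lemma 6(d), $\theta_j=-m_j$ is a barrier. If $\underline Y_u\ge y$, then every child of $u$ satisfies $y-B_{uj}\le-m_j$. So if some vertex has $\underline Y_v<y$, then one of lowest generation is an admissible descendant of the root.

Lemma 8 gives $G_0(y)\le2F(y)/c$ for $y\le y_1$. Hence $G_0\le C_0F$ everywhere, with $C_0=\max\{2/c,\,1/F(y_1)\}$.

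For general $k$, split according to whether the root itself has $\underline Y<y$. By (8) and (9),
$$G_k(y)\le\frac{F_k(y)}c+\sum_{j>k}\mathbb E\big[G_0(y-S_{k,j});\ y-S_{k,j}\le\theta_j\big]\le\Big(\frac1c+C_0\sup\delta\Big)F_k(y).\qquad∎$$

**Lemma 10.** *Assume (H) and $p>0$. There is $\eta>0$ such that, for every initial state, with probability at least $\eta$ some immortal root minimises $Y$ over the whole forest.*

*Proof.* Put
$$\Pi=\prod_{j\ge1}\big(1-CF(Z_j)\big)^+,\qquad \gamma=\mathbb E\Pi .$$
By Lemma 6(b), the event $CF(Z_1)<1$ has positive probability. On this event every factor is positive, so $\Pi>0$ almost surely by (H). Thus $\gamma>0$.

Let $w$ be a root of degree $k$. Let $R_w$ be the event that $\underline Y_v\ge Y_w$ for every proper descendant $v$ of $w$. By (5), the probability of $R_w$ given the clocks of $w$ is $\prod_{j>k}(1-G_0(Z^w_j))$. By Lemma 9, this is at least the corresponding copy of $\Pi$.

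Both $\Pi$ and $\mathbf 1\{Z_k<y\}$ are nonincreasing functions of $(E_i)$. (Define $M_j$ by a $\limsup$ where its series diverges.) Harris's inequality gives
$$\mathbb P(\{Y_w<y\}\cap R_w)\ge\gamma F_k(y).$$

By continuity, choose $y$ with $\sum_{w\text{ root}}F_{k_w}(y)=1/(2C)$. Let $A_w$ be the event that

* $w$ is immortal, $Y_w<y$, and $R_w$ holds; and
* $\underline Y_v\ge y$ for all $v$ in the trees of the other roots.

The two requirements are independent. The second has probability at least $1/2$, by Lemma 9 and a union bound. Hence $\mathbb P(A_w)\ge p\gamma F_{k_w}(y)/2$.

The events $A_w$ are disjoint, and on $A_w$ the root $w$ minimises $Y$. So $\eta=p\gamma/(4C)$ works. ∎

A minimiser of $Y$ eventually beats each fixed vertex. We need it to beat all of them at once.

**Lemma 11.** *Almost surely, if a root $w$ minimises $Y$ over the forest, then for all large $k$ we have $\tau_w(k)<\tau_v(k)$ for every $v\ne w$.*

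*Proof.* Let $A$ be the event that $w$ minimises $Y$. Take $k$ larger than all initial degrees, and let $\mathcal G_k$ be generated by all the clocks $E^v_i$ with $i<k$. Let $\mathcal U_k$ be the set of vertices whose path from their root uses only child indices at most $k$. For $v\in\mathcal U_k$, the time $\tau_v(k)$ is $\mathcal G_k$-measurable.

Let $D_k\in\mathcal G_k$ be the event that $\tau_v(k)\le\tau_w(k)$ for some $v\in\mathcal U_k\setminus\{w\}$. On $D_k$, pick the first such $v$ in a fixed enumeration. By (5),
$$Y_v-Y_w\le Z_k^v-Z_k^w ,$$
and the right side is negative with conditional probability $1/2$. So $\mathbb P(A\mid\mathcal G_k)\le1/2$ on $D_k$. By Lévy's zero–one law, almost surely on $A$ only finitely many $D_k$ occur.

Suppose $D_k$ fails and $v\notin\mathcal U_k$. Let $u\to uj$ be the first step with $j>k$ on the path to $v$. Then $u\in\mathcal U_k$, and so
$$\tau_v(k)\ge\tau_u(j)>\tau_u(k)\ge\tau_w(k).\qquad∎$$

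**Proof of Theorem 1(a).** Let $L_w$ be the event that, for all large $k$, the vertex $w$ reaches degree $k$ and is the first to do so. Let $L=\bigcup_wL_w$. These are events of the discrete chain, whose filtration we call $(\mathcal F_n)$.

Suppose an immortal root $w$ minimises $Y$. Then the process survives. By Lemma 11, for large $k$ no vertex reaches degree $k$ before time $\tau_w(k)$. By (4), $\zeta>\tau_w(k)$ for every $k$. Hence $L_w$ occurs.

So $\mathbb P(L)\ge\eta$ from every initial state, by Lemma 10. By the Markov property, $\mathbb P(L\mid\mathcal F_n)\ge\eta$ whenever there is a living vertex at step $n$. By Lévy's zero–one law, $L$ occurs almost surely on survival.

On $L_w$, the degree of $w$ tends to infinity and is eventually maximal. It remains to exclude ties. If $v\ne w$ are alive and have equal degrees at step $n$, then by symmetry
$$\mathbb P(L_w\mid\mathcal F_n)=\mathbb P(L_v\mid\mathcal F_n).$$
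The two events are disjoint, so both sides are at most $1/2$. By Lévy's law again, on $L_w$ such ties occur at only finitely many steps. A vertex that draws level with $w$ is alive at that moment, so the lead of $w$ is eventually strict. ∎

## 6. The explicit test

Put
$$\psi_n(\lambda)=\sum_{i<n}\log\big(1+\lambda/f(i)\big),\qquad \phi_n(\lambda)=\psi_n(\lambda)-\lambda^2\sigma_n^2/2,$$
so that $\Lambda_n=\max\phi_n$. Both functions are concave and vanish at $0$. If $\phi_n'(\lambda)\ge0$, then $\lambda^2\sigma_n^2\le\lambda\psi_n'(\lambda)\le\psi_n(\lambda)$, and therefore
$$\lambda^2\sigma_n^2\le\psi_n(\lambda)\le2\phi_n(\lambda). \tag{10}$$
Since $\mathbb Ee^{-\lambda S_n}=e^{-\psi_n(\lambda)}$, Lemma 6(a) and Markov's inequality give
$$F(x-m_n)=\mathbb P(S_n+M_n\le x)\le e^{\lambda x-\phi_n(\lambda)}\qquad(x\in\mathbb R,\ \lambda\ge0). \tag{11}$$

**Proof of Theorem 2(a).** Choose $\varepsilon>0$ with $1+2\varepsilon<\kappa$. For large $n$, let $\lambda_n$ be the smallest solution of $\phi_n(\lambda)=(1+2\varepsilon)\log n$. Then $\phi_n'(\lambda_n)\ge0$, so $\lambda_n^2\sigma_n^2=O(\log n)$ by (10). The fourth moment bound gives
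$$\mathbb P(\lambda_nM_n>\varepsilon\log n)=O\big((\log n)^{-2}\big).$$
This is summable along powers of $2$. By Borel–Cantelli and (11) with $x=M_n$, almost surely $F(Z_n)\le n^{-1-\varepsilon}$ for all large powers $n$ of $2$. Since $F(Z_n)$ is nonincreasing, Cauchy's condensation test gives (H). ∎

**Proof of Theorem 2(b).** Fix $a\in(\kappa,1)$, and let $n\to\infty$ along a sequence with $\Lambda_n\le a\log n$. Let $\lambda_0$ maximise $\phi_n$. By (10),
$$\lambda_0^2\sigma_n^2\le\psi_n(\lambda_0)\le2\log n .$$
Since $f$ is nondecreasing, $\psi_n(\lambda_0)\ge n\log(1+\lambda_0/f(n))$. So $\varepsilon_n:=\lambda_0/f(n)\to0$, and $\lambda_0/f(i)\le\varepsilon_n$ for all $i\ge n$.

Put $X=S_n+M_n$ and
$$\Gamma(\lambda)=\log\mathbb Ee^{-\lambda X}=-\psi_n(\lambda)+\sum_{i\ge n}\Big(\frac\lambda{f(i)}-\log\Big(1+\frac\lambda{f(i)}\Big)\Big).$$
We have $\Gamma'(0)<0$. Since $\psi_n'(2\lambda_0)\le\psi_n'(\lambda_0)=\lambda_0\sigma_n^2$, for large $n$ we also have
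$$\Gamma'(2\lambda_0)\ge-\lambda_0\sigma_n^2+\frac{2\lambda_0\sigma_n^2}{1+2\varepsilon_n}>0 .$$
So $\Gamma'(\lambda)=0$ for some $\lambda\in(0,2\lambda_0)$. For this $\lambda$ we have $\psi_n(\lambda)\le4\log n$ and $\lambda^2\sigma_n^2\le8\log n$. The inequality $u-\log(1+u)\ge u^2/2-u^3/3$ gives
$$\Gamma(\lambda)\ge-\phi_n(\lambda)-\varepsilon_n\lambda^2\sigma_n^2\ge-(a+o(1))\log n .$$

Let $Q$ have density $e^{-\lambda X-\Gamma(\lambda)}$ with respect to $\mathbb P$. Under $Q$, the $E_i$ are independent exponentials with rates $f(i)+\lambda$. Since $\Gamma'(\lambda)=0$, the variable $X$ is their centred sum. Lemma 6(a), applied to these rates, gives $Q(X\le0)\ge c$. Moreover,
$$\mathbb E_Q(\lambda X)^2=\sum_i\Big(\frac{\lambda}{f(i)+\lambda}\Big)^2\le\psi_n(\lambda)+\lambda^2\sigma_n^2\le12\log n .$$
By Chebyshev's inequality, $Q(-60\sqrt{\log n}\le\lambda X\le0)\ge c/2$. Therefore
$$F(-m_n)=\mathbb P(X\le0)=e^{\Gamma(\lambda)}\,\mathbb E_Q[e^{\lambda X};X\le0]\ge n^{-a-o(1)} .$$
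So $nF(-m_n)\not\to0$, and (H) fails by Lemma 6(d). ∎

**Proof of Corollary 3.** In both (i) and (ii) we show that $\kappa=\infty$.

(i) For some $A$ we have $f(i)\le A(i+1)\sqrt{\log n}$ whenever $i<n$ and $n\ge2$. Fix $K$ and take $\lambda=KA\sqrt{\log n}$. Since $\sigma_n\to0$,
$$\phi_n(\lambda)\ge\sum_{i<n}\log\Big(1+\frac K{i+1}\Big)-o(\log n)=(K-o(1))\log n. \tag{12}$$

(ii) Take $\lambda=1/\sigma_n$ and keep only the first $N$ terms of $\psi_n$. This gives $\Lambda_n\ge(N\varepsilon-o(1))\log n$ for every $N$.

For sharpness we construct nondecreasing functions with $\sigma_0<\infty$ and $\kappa=0$. Theorem 2(b) then applies.

*An example below $h$.* Note that $\sum_{i<n}1/h(i)=o(\sqrt{\log n})$. Let $N_0=0$, and suppose $f$ is defined on $[0,N_{r-1})$. Put $f=h$ on $[N_{r-1},n_r)$, where $n_r>N_{r-1}$ is so large that $m_{n_r}\le r^{-2}\sqrt{\log n_r}$. Then put $f=h(n_r)$ on $[n_r,N_r)$, where $N_r=n_r+\lceil h(n_r)^2/r^2\rceil$.

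The resulting $f$ is nondecreasing and at most $h$. Also
$$\sum_i f(i)^{-2}\le\sum_i h(i)^{-2}+\sum_r r^{-2}<\infty .$$
Since $\psi_n(\lambda)\le\lambda m_n$, we have $\Lambda_n\le m_n^2/(2\sigma_n^2)$. As $\sigma_{n_r}\ge1/r$, this gives $\Lambda_{n_r}\le r^{-2}\log n_r$.

*An example above $g$.* Replacing $g$ by $\max\{g(n),\sqrt n\log(n+1)\}$, we may assume $\sum g(n)^{-2}<\infty$. Put $f(0)=g(0)$. Suppose $f$ is defined on $[0,N)$. Put $f=g(n)$ on $[N,n)$, for a large $n$ to be chosen.

Let $j=\lfloor n^{1/4}\rfloor$ and $s=\sqrt{n-j}/g(n)=n^{o(1)}$. For large $n$ we have $j\ge N$ and $j/g(n)\le s$, and $\sigma_j\ge s$ however $f$ is continued. Hence
$$\psi_j(\lambda)\le N\log\Big(1+\frac\lambda{f(0)}\Big)+\lambda s\le N\log\Big(1+\frac1{sf(0)}\Big)+(N+1)\lambda s .$$
It follows that
$$\Lambda_j\le N\log\Big(1+\frac1{sf(0)}\Big)+\frac{(N+1)^2}2=o(\log j)\qquad(n\to\infty).$$
At the $r$-th stage, choose $n$ so that this bound is at most $r^{-1}\log j$. The resulting $f$ is nondecreasing, is at least $g$, and has $\kappa=0$. ∎

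## 7. The limit tree

**Proof of Corollary 4.** *Parts (a) and (b).* If $\sum1/f=\infty$, then $\tau_v(k)\to\infty$ for every $v$. So all degrees are infinite if $\zeta=\infty$, and none is if $\zeta<\infty$.

Suppose $\sum1/f<\infty$. Then every real $v$ satisfies
$$\lim_k\tau_v(k)=Y_v-y_-\ge\zeta ,$$
with equality exactly when $v$ has infinite degree. A vertex of infinite degree therefore minimises $Y$ among the real vertices, and so it is unique. If (H) holds, Theorem 1 provides such a vertex. If (H) fails, Lemma 7 with $x=0$ excludes it.

For an example of the last case, put $f(i)=2^i$, except that $f(n_r)=2^r$ along a sequence $n_1<n_2<\cdots$. Given $n_1,\dots,n_{r-1}$, let $q_r$ be the value of $\mathbb P(\sum_iE_i\le2^{-r}/12)$ for the function with no further exceptions. It is positive by Lemma 6(b). Choose $n_r\ge1/q_r$.

Since $\sigma_{n_r}\ge2^{-r}$, Lemma 6(a) gives
$$F(-m_{n_r})=\mathbb P(S_{n_r}+M_{n_r}\le0)\ge cq_r\ge c/n_r .$$
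So (H) fails by Lemma 6(d), although $\sum 1/f<\infty$.

*Part (c).* Put $g(n)=\max\{f(n),n^{2/3}\}$. This function satisfies (H) by Corollary 3(ii), and it is eventually nondecreasing or regularly varying.

If $\sum1/g<\infty$, this regularity forces $g(n)/n^{2/3}\to\infty$. Then $f=g$ for large $n$. So $\sum1/f<\infty$, $f$ satisfies (H), and part (a) applies.

If $\sum1/g=\infty$, then $\sum1/f=\infty$. The tree for $g$ has a hub of infinite degree, so its process does not explode. Couple the two processes by dividing the same standard exponentials by $f(i)$ and by $g(i)$. Each birth time for $f$ is at least the corresponding birth time for $g$. So the process for $f$ does not explode either, and all degrees are infinite. ∎

## 8. Lower ranks

Assume $p>0$ and (H), and work on survival. Let $w$ be the hub, let $\mathcal I$ be the infinite set of real immortal vertices, and let $x^*=\sup J$. By (7), $w$ is the unique minimiser of $Y$ on $\mathcal I$.

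**Lemma 12.** *If $0<x\in J$, then almost surely on survival $\zeta=\infty$, and only finitely many real vertices satisfy $\underline Y_v<Y_w+x$.*

*Proof.* Since $F(Z_j+x)\to0$, Lemma 6(b) forces $y_-=-\infty$. Hence $\zeta\ge\lim_k\tau_w(k)=\infty$.

Put $y=Y_w+x$. We first prove the conclusion on the event that, for some rational $x'\in[0,x^*)$ and some integer $K$,
$$\tau_u(j)\ge y-x'+m_j\quad\text{whenever a real vertex }u\ne w\text{ reaches a degree }j>K. \tag{13}$$
Put $\theta_j=\infty$ for $j\le K$ and $\theta_j=x'-m_j$ for $j>K$. This is a barrier, because $x'<x^*$ and $M_j\to0$. Let $y_1$ be given by Lemma 8.

For the moment, treat $x'$, $K$ and the forest vertex $w$ as deterministic. Fix a forest vertex $u$, and consider the children $uj$ such that

* $uj$ is neither $w$ nor an ancestor of $w$;
* $y-B_{uj}\le y_1$;
* either $u=w$ or $y-B_{uj}\le\theta_j$.

Let $N_u$ count the admissible descendants $v$ of these children that satisfy $\underline Y_v<y$.

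Condition on the clocks of $u$, $w$ and their ancestors. These determine $y$ and the times $B_{uj}$, and they are independent of the subtrees in question. By Lemma 8 and (5), the conditional mean of $N_u$ is at most
$$\frac2c\sum_jF(\theta_j)\quad\text{if }u\ne w,\qquad\qquad\frac2c\sum_jF(Z_j^w+x)\quad\text{if }u=w .$$
Both bounds are almost surely finite. So almost surely $N_u<\infty$ for all of the countably many choices of $(u,w,x',K)$.

Return to the actual hub $w$. Let $\mathcal E$ consist of the roots, $w$ and its ancestors, and the real vertices that enter before time $y-y_1$. This set is closed under taking ancestors, and it is finite because $\zeta=\infty$. By (13), every real $v\notin\mathcal E$ with $\underline Y_v<y$ is counted by $N_u$, where $u$ is its last ancestor in $\mathcal E$. So there are finitely many such $v$.

It remains to verify (13). If $x<x^*$, take a rational $x'\in(x,x^*)$. The hub is the first to reach every large degree, and $\tau_w(j)=Y_w+m_j+o(1)$. This gives (13).

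If $x=x^*$, apply the case just proved to $x/2$. All but finitely many real $u$ satisfy $\tau_u(j)\ge Y_w+x/2+m_j$ for all $j\ge k_u$. Each remaining $u\ne w$ is either mortal, and so has bounded degree, or satisfies $Y_u>Y_w$. Hence there is $\varepsilon\in(0,x)$ such that $\tau_u(j)\ge Y_w+\varepsilon+m_j$ whenever a real $u\ne w$ reaches a large degree $j$. Any rational $x'\in(x-\varepsilon,x)$ then gives (13). ∎

**Proof of Theorem 5.** (a) Here $J=[0,x^*)$. The set $\{v\in\mathcal I:Y_v<Y_w+x^*\}$ is infinite. This is trivial if $x^*=\infty$, and otherwise follows from Lemma 7. By Lemma 12, applied to all rational $x\in(0,x^*)$, the set can be listed as $w_1,w_2,\dots$ in increasing order of $Y$. The degrees of these vertices tend to infinity because $\zeta=\infty$.

Fix $r$, and a rational $x\in J$ with $Y_{w_r}<Y_w+x$. As in the last paragraph of the previous proof, there is $\varepsilon>0$ such that
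$$\tau_v(k)\ge Y_{w_r}+\varepsilon+m_k$$
whenever a real $v\notin\{w_1,\dots,w_r\}$ reaches a large degree $k$. On the other hand, $\tau_{w_r}(k+1)=Y_{w_r}+m_k+o(1)$, because $1/f(k)\to0$.

So for all large $k$, the vertex $w_r$ reaches degree $k+1$ before any such $v$ reaches degree $k$. Thus the degree of $w_r$ eventually exceeds the degrees of all these $v$. As this holds for every $r$, all ranks freeze.

(b) Here $J=[0,x^*]$. Suppose the top $r$ ranks freeze, with vertices $w_1,\dots,w_r$. Then these vertices lie in $\mathcal I$ and carry the $r$ smallest values of $Y$ on $\mathcal I$, in order. Lemma 7, applied to all rational $x>x^*$, gives $Y_{w_r}\le Y_w+x^*$. Hence
$$r\le\#\{v\in\mathcal I:Y_v\le Y_w+x^*\}.$$
If $x^*=0$, the right side equals $1$. If $x^*>0$, it is finite by Lemma 12 and the distinctness of the $Y_v$. ∎

**When $J=[0,\infty)$.** Assume (1). Since $M_j\to0$, the series $\sum_jF(Z_j+x)$ converges almost surely for every $x$ if and only if $\sum_jF(x-m_j)<\infty$ for every $x$. In that case (H) holds and $J=[0,\infty)$.

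If $p>0$ and (2) holds, then $\sum_ne^{-\psi_n(\lambda)}<\infty$, and (11) gives this summability. This recovers the result of [11] on the $r$ largest degrees and extends it to every $\ell$. If $f(n)=O(n\sqrt{\log n})$, the same summability follows from (11) and (12).

**A hub with no permanent runner-up.** Let $d\equiv0$ and $N_1=0$. Given $f$ on $[0,N_r)$, let $q_r>0$ be the value of $\mathbb P(\sum_iE_i\le1/r)$ when $f$ is continued by $f(i)=2^i$. Choose $n_r>\max\{N_r,1/q_r\}$. Put $f(i)=2^i$ on $[N_r,n_r)$ and $f(i)=i$ on $[n_r,2n_r)$, and let $N_{r+1}=2n_r$.

Then $f(n)\ge n$, so (H) holds. Also $\sum1/f=\infty$, so the existence of a hub forces $\zeta=\infty$, and every degree tends to infinity. But $F(1/r-m_{n_r})\ge cq_r\ge c/n_r$. Hence $\sum_jF(x-m_j)=\infty$ for every $x>0$, and $J=\{0\}$. The first rank freezes and the second does not.
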